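\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\GF{{\rm GF}}
\def\PG{{\rm PG}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Relative hemisystems of generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a generalized quadrangle of order $(q,q^2)$ with a subquadrangle $\Gamma'$ of order $q$. A {\em relative $m$--ovoid} is a set of points outside $\Gamma'$ having $m$ points on each line that does not belong to $\Gamma'$. It is a {\em relative hemisystem} if $m=q/2$. We prove, with no further hypothesis on $\Gamma$, that $0<m<q$ implies $m=q/2$, which solves a problem of Bamberg and Lee. Conversely, we prove that every known generalized quadrangle of order $(q,q^2)$, $q$ even, has relative hemisystems: each flock of a certain oval cone provides $2^{q-1}$ of them. In $\cQ^-(5,q)$ this cone is quadratic, and for large $q$ every non--linear flock gives new examples. As applications we obtain exponentially many primitive $Q$--polynomial association schemes with the same parameters, and doubly exponentially many relative hemisystems of $\cQ^-(4n+1,q)$.
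\end{abstract}

\section{Introduction}

Relative hemisystems first appeared in the work of Penttila and Williford \cite{PW}, where they were used to build an infinite family of primitive $Q$--polynomial association schemes that do not come from distance regular graphs. In the dual language adopted here, they are the sets of points of $\cQ^-(5,q)\setminus\cQ(4,q)$, $q$ even, with $q/2$ points on every line not contained in $\cQ(4,q)$. Two more infinite families were found by Cossidente \cite{C1}, \cite{C2}, and an example for $q=8$ by Cossidente and Pavese \cite{CP1}. Bamberg, Lee and Swartz \cite{BLS} gave a common treatment of the infinite families, and found further examples closely related to one of Cossidente's. In higher rank, Cossidente and Pavese \cite{CP2} proved that the only nontrivial relative $m$--ovoids of $\cQ^-(2n+1,q)$ are relative hemisystems, and exhibited one family in $\cQ^-(4n+1,q)$.

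Bamberg and Lee \cite{BL} placed the subject in an arbitrary generalized quadrangle $\Gamma$ of order $(q,q^2)$ with a subquadrangle $\Gamma'$ of order $q$. They proved that a nontrivial relative $m$--ovoid has $m=q/2$ when $\Gamma'$ is doubly subtended, that is, fixed pointwise by an involution, and they asked whether this holds in general. For $q$ even their hypothesis forces $\Gamma$ to be classical (see \cite[Section 1]{BL}). To our knowledge, no relative hemisystem of a non--classical quadrangle has been constructed. This is in contrast with $q$ odd, where Bamberg, Giudici and Royle \cite{BGR} proved that every flock quadrangle has a hemisystem.

In this paper we answer the question of Bamberg and Lee and prove the counterpart in characteristic two of the theorem of \cite{BGR}. The known quadrangles of order $(q,q^2)$, $q$ even, are the duals of the flock quadrangles and the quadrangles $T_3(\Omega)$, where $\Omega$ is an elliptic quadric or a Tits ovoid. We show that all of them have relative hemisystems. As in \cite{BGR} and \cite{BLS}, the examples result from many independent binary choices. The blocks on which these choices are made are here given by the planes of a flock, and no involution fixing $\Gamma'$ is needed. This flock is unrelated to the one that may define $\Gamma$, so the construction gives something new in the classical quadrangle too.

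In Section \ref{relative} we prove that $m=q/2$ in every quadrangle of order $(q,q^2)$. Section \ref{family} contains the construction. In Section \ref{classical} we show that inequivalent flocks give essentially disjoint families in $\cQ^-(5,q)$, and that non--linear flocks give examples outside the families of \cite{PW}, \cite{C1}, \cite{C2}. Section \ref{appl} deals with association schemes and with elliptic quadrics of higher rank.

We refer to \cite{PT} for generalized quadrangles. The set of points collinear with a point $x$, including $x$ itself, is written $x^\perp$.

\section{Relative $m$--ovoids of generalized quadrangles}\label{relative}

Let $\Gamma$ be a generalized quadrangle of order $(q,q^2)$, $q>1$, and let $\Gamma'$ be a subquadrangle of order $q$. Points and lines of $\Gamma$ not in $\Gamma'$ are called {\em external}, and $\cE$ denotes the set of external points. We have $|\cE|=q^2(q^2-1)$, and each external line has one point in $\Gamma'$ and $q$ points in $\cE$.

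\begin{defin}
A subset $\cR$ of $\cE$ is a relative $m$--ovoid if it has $m$ points on each external line. It is nontrivial if $0<m<q$, and it is a relative hemisystem if $m=q/2$.
\end{defin}

A real function on the points of $\Gamma$ will be called {\em balanced} if its sum over each line is zero. The relative hemisystems are exactly the sets $f^{-1}(1)$, where $f$ is a balanced function equal to $0$ on $\Gamma'$ and to $\pm1$ on $\cE$.

The next lemma expresses the vanishing of a Krein parameter of $\Gamma$, which goes back to \cite{CGS}. See \cite{BLa} for the use of this vanishing in the study of designs. We give a direct proof.

\begin{lemma}\label{cubic}
If $f$ is balanced, then $\sum_x f(x)=0$ and $\sum_x f(x)^3=0$.
\end{lemma}
\begin{proof}
Summing $f$ over all lines, and over the $q^2+1$ lines through $x$, we get
\begin{equation}\label{sums}
\sum_y f(y)=0,\qquad \sum_{y\in x^\perp}f(y)=-q^2f(x).
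\end{equation}
Put $c_{yz}=1$ if $z\in y^\perp$ and $c_{yz}=0$ otherwise, and let $\delta_{yz}$ be the Kronecker symbol. For three points $y,z,w$, the size of $y^\perp\cap z^\perp\cap w^\perp$ is as follows:
\begin{enumerate}
\item[a)] $q+1$, if they are distinct and pairwise non--collinear \cite[1.2.4]{PT};
\item[b)] $1$, if they are distinct and exactly one or two pairs are collinear;
\item[c)] $q+1$, if they lie on a line and are not all equal;
\item[d)] $q^2+1$, if two are equal and not collinear with the third;
\item[e)] $q^3+q+1$, if they are all equal.
\end{enumerate}
In each case this number equals
$$
q+1+\sum\Bigl(-q\,c_{yz}+q\,c_{yz}c_{yw}+q^2\delta_{yz}(1-c_{yw})\Bigr)+q^3\delta_{yz}\delta_{yw},
$$
where the sum runs over the three cyclic shifts of $(y,z,w)$. Let $T=\sum_xf(x)^3$. Multiplying by $f(y)f(z)f(w)$, summing over all triples and using (\ref{sums}), we find
$$
-q^6T=\sum_x\Bigl(\sum_{y\in x^\perp}f(y)\Bigr)^3=(3q^5+3q^4+q^3)T.
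$$
Thus $q^3(q+1)^3T=0$.
\end{proof}

\begin{theorem}\label{necessary}
If $\Gamma$ has a nontrivial relative $m$--ovoid with respect to $\Gamma'$, then $q$ is even and $m=q/2$.
\end{theorem}
\begin{proof}
Let $\cR$ be a relative $m$--ovoid and $\rho=m/q$. The function equal to $1-\rho$ on $\cR$, to $-\rho$ on $\cE\setminus\cR$ and to $0$ on $\Gamma'$ is balanced. The first identity of Lemma \ref{cubic} gives $|\cR|=\rho|\cE|$. The second one then reads $\rho(1-\rho)(1-2\rho)|\cE|=0$.
\end{proof}

\section{Relative hemisystems of the known quadrangles}\label{family}

From now on $F=\GF(q)$ and $q=2^h$. We first describe all the known quadrangles in the same coordinates.

For $\alpha=(a_1,a_2)$ and $\beta=(b_1,b_2)$ in $F^2$, put $\alpha\circ\beta=a_1b_2+a_2b_1$. Let $\sigma$ be a power of $2$ with $\gcd(\sigma-1,q-1)=1$, and write $a\mapsto a^{1/\sigma}$ for the inverse of the automorphism $a\mapsto a^\sigma$ of $F$. Consider a family $g=(g_s)_{s\in F}$ of functions
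\begin{equation}\label{shape}
g_s(\alpha)=x_sa_1^\sigma+sa_1a_2+r_s(a_2),
\end{equation}
where $x_s\in F$ and $r_s:F\to F$ is any map. Let $\Gamma(g)$ be the following geometry. Its points are the symbols $[s]$ and the triples $(s,u,w)$, where $s\in F\cup\{\infty\}$, $u=(u_1,u_2)\in F^2$ and $w\in F$. Its lines are
\begin{align*}
L&=\{[s]: s\in F\cup\{\infty\}\},\\
[s,u]&=\{[s]\}\cup\{(s,u,w):w\in F\},\\
\langle\alpha,\beta,c\rangle&=\{(s,\beta+s\alpha,c+g_s(\alpha)):s\in F\}\cup\{(\infty,\alpha,c+\alpha\circ\beta)\},
\end{align*}
with $\alpha,\beta\in F^2$ and $c\in F$.

Suppose that $\Gamma(g)$ is a generalized quadrangle, necessarily of order $(q,q^2)$. Let $\Gamma'(g)$ consist of the points of $L$, the points $(s,u,w)$ with $u_2=0$, and the lines contained in this set. These lines are $L$, the $[s,u]$ with $u_2=0$ and the $\langle\alpha,\beta,c\rangle$ with $a_2=b_2=0$. Any other line has exactly one point in $\Gamma'(g)$. It follows that $\Gamma'(g)$ is a subquadrangle of order $q$.

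A flock quadrangle of even order has $q^3+q^2$ well known subquadrangles of order $q$ through its base point \cite{CaP}. The quadrangle $T_3(\Omega)$ has a subquadrangle $T_2(\Omega\cap\pi)$ for each hyperplane of the ambient $\PG(4,q)$ that meets the space of $\Omega$ in a secant plane $\pi$. We call all these subquadrangles, and their duals, {\em standard}. The subquadrangles of order $q$ of the known quadrangles are studied in \cite{OP} and surveyed in \cite{TT}.

\begin{lemma}\label{model}
Let $\Gamma$ be the dual of a flock quadrangle of order $(q^2,q)$, or $T_3(\Omega)$ with $\Omega$ a Tits ovoid. Let $\Gamma'$ be a standard subquadrangle. Then $(\Gamma,\Gamma')$ is isomorphic to $(\Gamma(g),\Gamma'(g))$ for some $g$ as in {\rm (\ref{shape})}.
\end{lemma}
\begin{proof}
A flock quadrangle is defined by a $q$--clan, that is, by $q$ quadratic forms $g_s(\alpha)=x_sa_1^2+sa_1a_2+z_sa_2^2$ with anisotropic differences \cite{CaP}. These have the shape (\ref{shape}) with $\sigma=2$. The quadrangle is the coset geometry of the group $F^2\times F\times F^2$, with product
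$$
(\alpha,c,\beta)(\alpha',c',\beta')=(\alpha+\alpha',\,c+c'+\beta\circ\alpha',\,\beta+\beta'),
$$
relative to the subgroups $A(s)=\{(\alpha,g_s(\alpha),s\alpha)\}$, $A(\infty)=\{(0,0,\beta)\}$ and their products with the centre. The coset $A(s)(\alpha,c,\beta)$ is determined by its element $(0,c+g_s(\alpha),\beta+s\alpha)$, and $A(\infty)(\alpha,c,\beta)$ by its element $(\alpha,c+\alpha\circ\beta,0)$. So the dual quadrangle is $\Gamma(g)$.

The standard subquadrangles correspond to the cosets of the subgroups $\{(a\gamma,c,b\gamma):a,b,c\in F\}$, where $0\ne\gamma\in F^2$. After a right translation we may take the subgroup itself. For $B\in{\rm SL}(2,q)$, the map $(\alpha,c,\beta)\mapsto(\alpha B,c,\beta B)$ is an automorphism of the group, and it replaces $g$ by another $q$--clan of the same shape. Hence we may assume that $\gamma=(1,0)$, which gives $\Gamma'(g)$.

Now let $h$ be odd, $\sigma=2^{(h+1)/2}$ and $\nu(\alpha)=a_1^\sigma+a_1a_2+a_2^{\sigma+2}$. In coordinates $(X_0,X_1,X_2,X_3)$, the Tits ovoid is
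$$
\Omega=\{(1,\alpha,\nu(\alpha)):\alpha\in F^2\}\cup\{(0,0,0,1)\}.
$$
Its tangent planes are $X_0=0$ and the planes $X_3+\alpha\circ(X_1,X_2)+\nu(\alpha)X_0=0$. Regard $\Omega$ as a set of directions of $F^4$. The points of $T_3(\Omega)$ are the points of $F^4$, the affine hyperplanes with a tangent plane at infinity, and one extra symbol. Label the points of $F^4$ by $(s,u,w)$, the hyperplane $X_0=s$ by $[s]$, the hyperplane $X_3+\alpha\circ(X_1,X_2)+\nu(\alpha)X_0=w$ by $(\infty,\alpha,w)$, and the extra symbol by $[\infty]$. Then $T_3(\Omega)=\Gamma(g)$ with $g_s=s\nu$, and $\Gamma'(g)$ is given by the hyperplane $X_2=0$. The Suzuki group is transitive on the secant planes of $\Omega$ \cite{Lu}. Using it together with the translations, we can map any standard subquadrangle to $\Gamma'(g)$.
\end{proof}

The case where $\Omega$ is an elliptic quadric is included, since $T_3(\Omega)$ is then $\cQ^-(5,q)$, the dual of the quadrangle of a linear flock.

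For the rest of this section, $\Gamma(g)$ is a generalized quadrangle with $g$ as in (\ref{shape}). Put $d_s=x_s^{1/\sigma}$. The map $\lambda\mapsto\lambda^{1/\sigma}/\lambda$ permutes $F^*$. Given $\mu\in F^*$, let $\lambda$ be its preimage and put $\chi_\mu(z)=(-1)^{\Tr(\lambda z)}$, where $\Tr$ is the absolute trace. This is a nontrivial additive character of $F$, and
\begin{equation}\label{char}
\chi_\mu(x_sa^\sigma)=\chi_\mu(\mu d_sa)\qquad\text{for all } s,a\in F.
\end{equation}

\begin{lemma}\label{sign}
Let $s,t$ be distinct elements of $F$. Then $d_s\ne d_t$. Moreover, if $\mu\in F^*$ and $y,k\in F$ satisfy $\mu(d_s+d_t)=(s+t)(y+k)$, then
$$
\chi_\mu\bigl(r_s(y)+r_s(k)\bigr)=-\chi_\mu\bigl(r_t(y)+r_t(k)\bigr).
$$
\end{lemma}
\begin{proof}
Let $\alpha\ne\alpha'$. For $i\in\{s,t\}$, the line $\langle\alpha,\,i(\alpha+\alpha'),\,g_i(\alpha)+g_i(\alpha')\rangle$ meets the line $\langle\alpha',0,0\rangle$ in the point $(i,i\alpha',g_i(\alpha'))$. It also contains the point
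$$
(\infty,\ \alpha,\ g_i(\alpha)+g_i(\alpha')+i\,\alpha\circ\alpha').
$$
Since there are no triangles, the last point is not the same for $i=s$ and $i=t$. Hence
\begin{equation}\label{notri}
(g_s+g_t)(\alpha)+(g_s+g_t)(\alpha')+(s+t)\,\alpha\circ\alpha'\ne0.
\end{equation}
Taking $\alpha=(1,0)$ and $\alpha'=(0,0)$ gives $x_s\ne x_t$, so $d_s\ne d_t$. In particular $y\ne k$ in the second assertion. Consider the additive map
$$
T(a)=(x_s+x_t)a^\sigma+(s+t)(y+k)a.
$$
As $\gcd(\sigma-1,q-1)=1$, it has exactly one nonzero root, so its image has index two in $F$. By (\ref{char}) and the hypothesis, $\chi_\mu(T(a))=1$ for all $a$. Therefore the image of $T$ is the kernel of $\chi_\mu$. Now (\ref{notri}), with $\alpha=(0,k)$ and $\alpha'=(a,y)$, says that $r_s(y)+r_t(y)+r_s(k)+r_t(k)\ne T(a)$ for every $a$. So $\chi_\mu$ takes the value $-1$ on this element.
\end{proof}

In $\PG(2,q)$, with coordinates $(X,Y,Z)$, let $\cO$ be the set of points represented by the vectors
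$$
P_s=(d_s,s,1)\quad(s\in F),\qquad P_\infty=(0,1,0).
$$

\begin{lemma}\label{oval}
Each line through $(1,0,0)$ has one point in $\cO$, and each other line has $0$ or $2$. Thus $\cO$ is an oval with nucleus $(1,0,0)$.
\end{lemma}
\begin{proof}
The first statement is clear. Consider the line $X+yY+bZ=0$. If $y=0$, it contains $P_\infty$ and exactly one further point of $\cO$, because $s\mapsto d_s$ is a bijection. If $y\ne0$ and the line contains $P_s$ and $P_t$, $s\ne t$, then $d_s+d_t=(s+t)y$. By Lemma \ref{sign}, the signs $\chi_1(r_s(y)+r_s(0))$ and $\chi_1(r_t(y)+r_t(0))$ are opposite. Hence the line has at most two points in $\cO$. It follows that, for fixed $s$, the map $t\mapsto(d_s+d_t)/(s+t)$ from $F\setminus\{s\}$ to $F^*$ is injective, and so bijective. Therefore a line with $y\neq0$ through $P_s$ contains a second point of $\cO$.
\end{proof}

Let $\ell=\mu X+kY+eZ$ be a linear form with $\mu\ne0$, and put
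$$
S_\ell=\{(s,u,w): s\in F\cup\{\infty\},\ u_2=\ell(P_s)\}.
$$
Define $f_\ell$ to be zero outside $S_\ell$ and, on $S_\ell$, by
$$
f_\ell(s,u,w)=\chi_\mu\bigl(w+ku_1+r_s(k)\bigr)\quad(s\in F),\qquad
f_\ell(\infty,u,w)=-\chi_\mu(w+eu_1).
$$

\begin{prop}\label{piece}
Every line disjoint from $L$ has $0$ or $2$ points in $S_\ell$, and $f_\ell$ is balanced.
\end{prop}
\begin{proof}
The function $f_\ell$ vanishes on $L$. On a line $[s,u]$ it either vanishes or sums to $\pm\sum_w\chi_\mu(w)=0$.

The remaining lines are those disjoint from $L$. The point of $\langle\alpha,\beta,c\rangle$ with first coordinate $s\in F\cup\{\infty\}$ lies in $S_\ell$ if and only if $P_s$ is on the line
\begin{equation}\label{line}
\mu X+(k+a_2)Y+(e+b_2)Z=0.
\end{equation}
By Lemma \ref{oval} this happens for $0$ or $2$ values of $s$. Put
$$
\kappa=\chi_\mu\bigl(c+kb_1+(b_2+e)a_1\bigr).
$$
If $s\in F$ is such a value, then $\mu d_s+sa_2+ks=b_2+e$. By (\ref{char}), the value of $f_\ell$ at the corresponding point is
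\begin{align*}
\chi_\mu\bigl(c+g_s(\alpha)+k(b_1+sa_1)+r_s(k)\bigr)
&=\chi_\mu\bigl(c+kb_1+(\mu d_s+sa_2+ks)a_1+r_s(a_2)+r_s(k)\bigr)\\
&=\kappa\,\chi_\mu\bigl(r_s(a_2)+r_s(k)\bigr).
\end{align*}
If (\ref{line}) contains $P_s$ and $P_t$ with $s,t\in F$, then $\mu(d_s+d_t)=(s+t)(a_2+k)$, and the two values are opposite by Lemma \ref{sign}. If it contains $P_s$ and $P_\infty$, then $a_2=k$. The value at the first point is then $\kappa$, and at the second it is $-\chi_\mu(c+a_1b_2+kb_1+ea_1)=-\kappa$.
\end{proof}

In $\PG(3,q)$, with coordinates $(X,Y,Z,W)$, consider the cone with vertex $(0,0,0,1)$ over $\cO$. A {\em flock} of the cone is a set of $q$ planes whose sections partition the points of the cone other than the vertex. These planes have equations $W=\ell(X,Y,Z)$, and after a collineation preserving the cone one of them is $W=0$. We therefore regard a flock as a set $\cF$ of $q$ linear forms, with $0\in\cF$, such that the difference of two distinct members vanishes at no point of $\cO$. Flocks always exist: the multiples of the equation of a line external to $\cO$ form a {\em linear} flock.

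\begin{theorem}\label{main}
Let $\cF$ be a flock of the cone over $\cO$. For every choice of signs $\varepsilon_\ell=\pm1$, $\ell\in\cF\setminus\{0\}$, the set of points at which
$$
f=\sum_{\ell\in\cF\setminus\{0\}}\varepsilon_\ell f_\ell
$$
equals $1$ is a relative hemisystem of $\Gamma(g)$ with respect to $\Gamma'(g)$. These $2^{q-1}$ relative hemisystems are distinct.
\end{theorem}
\begin{proof}
A nonzero form of $\cF$ defines a line external to $\cO$. This line misses the nucleus, so the coefficient of $X$ is nonzero and $f_\ell$ is defined. For each $s\in F\cup\{\infty\}$, the $q$ values $\ell(P_s)$, $\ell\in\cF$, are distinct, so the nonzero forms give each element of $F^*$ once. Hence the sets $S_\ell$, $\ell\in\cF\setminus\{0\}$, partition the set of points with $u_2\ne0$, which is $\cE$. Thus $f$ is $0$ on $\Gamma'(g)$ and $\pm1$ on $\cE$, and it determines the signs. It is balanced by Proposition \ref{piece}.
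\end{proof}

Together with Lemma \ref{model}, this proves the converse of Theorem \ref{necessary} for the known quadrangles.

\begin{cor}\label{known}
Let $q$ be even, and let $\Gamma$ be the dual of a flock quadrangle of order $(q^2,q)$, or $T_3(\Omega)$ with $\Omega$ an elliptic quadric or a Tits ovoid of $\PG(3,q)$. With respect to each standard subquadrangle, $\Gamma$ has a nontrivial relative $m$--ovoid if and only if $m=q/2$, and it has at least $2^{q-1}$ relative hemisystems.
\end{cor}

\begin{remark}
{\rm The construction uses the shape (\ref{shape}). We do not know whether a relative hemisystem exists in every quadrangle of order $(q,q^2)$, $q$ even, that has a subquadrangle of order $q$.}
\end{remark}

\section{Relative hemisystems of $\cQ^-(5,q)$}\label{classical}

In this section $q\ge4$. Let $\nu(\alpha)=a_1^2+a_1a_2+\delta a_2^2$, with $\Tr(\delta)=1$, and let $g_s=s\nu$. We identify $\Gamma(g)$ with the quadric $\cQ^-(5,q)$ of equation
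$$
Y_0V_1+Y_1V_0+\nu(U_1,U_2)=0,
$$
in coordinates $(Y_0,Y_1,U_1,U_2,V_0,V_1)$, by means of
$$
(s,u,w)\mapsto(1,s,u,w,\nu(u)+sw),\qquad(\infty,u,w)\mapsto(0,1,u,\nu(u),w).
$$
Then $L$ is the line $Y_0=Y_1=U_1=U_2=0$, and $\Gamma'(g)$ is the section $\cQ(4,q)$ by $U_2=0$. Let $G$ be the stabilizer of $\cQ(4,q)$ in the collineation group of the quadric. We have
$$
|G|=2h\,|{\rm Sp}(4,q)|<2hq^{10}.
$$
Two relative hemisystems are {\em equivalent} if they lie in the same $G$--orbit.

Here $d_s=\sqrt s$, so $\cO$ is a conic and the cone is quadratic. To $\ell=\mu X+kY+eZ$ associate the binary form
$$
N=e^2Y_0^2+\mu^2Y_0Y_1+k^2Y_1^2.
$$
The line $\ell=0$ is external to $\cO$ precisely when $N$ is anisotropic. In this case $S_\ell$ is the set $S_N$ of external points satisfying $U_2^2=N(Y_0,Y_1)$. A flock thus becomes a $q$--clan $\cC$ containing $0$, and the flock is linear when $\cC$ is a one--dimensional space of forms. We write $\Pi(\cC)$ for the partition of $\cE$ into the sets $S_N$, $N\in\cC\setminus\{0\}$. We write $\cH(\cC)$ for the set of the $2^{q-1}$ relative hemisystems of Theorem \ref{main}.

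An element of $G$ fixing $L$ preserves the solid $Y_0=Y_1=0$ and the hyperplane $U_2=0$. Hence it permutes the sets $S_N$, acting on $N$ by a semilinear change of the variables $Y_0,Y_1$. Two $q$--clans related by such a change of variables define projectively equivalent flocks.

For $\gamma\in G$ and $N$ anisotropic, we call $S_N^\gamma$ a {\em cell} with {\em axis} $L^\gamma$. A cell has $q^2(q+1)$ points. It consists of the external points of $q(q+1)$ lines, $q$ through each point of the axis. By Proposition \ref{piece}, any other line contains at most two of its points. In particular a cell determines its axis.

\begin{lemma}\label{meet}
Two distinct cells have at most $3q(q+1)$ points in common.
\end{lemma}
\begin{proof}
If the cells have the same axis, we may assume that they are $S_N$ and $S_{N'}$. The form $N+N'$ has at most two zeros on $\PG(1,q)$, so the cells share at most $2q^2$ points. If the axes are different, at most $q+1$ of the lines that make up the first cell meet the axis of the second. These lines contribute at most $q$ common points each. The remaining ones contribute at most two each.
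\end{proof}

\begin{lemma}\label{overlap}
Let $\cC,\cC'$ be $q$--clans containing $0$, and let $\gamma\in G$. If $\Pi(\cC')^\gamma\ne\Pi(\cC)$, then $|\cH(\cC)\cap\cH(\cC')^\gamma|\le2^{2q/3}$.
\end{lemma}
\begin{proof}
Choose a cell $S$ of $\Pi(\cC')^\gamma$ that is not in $\Pi(\cC)$. By Lemma \ref{meet} it meets $j\ge q/3$ cells of $\Pi(\cC)$. The members of $\cH(\cC')^\gamma$ have only two possible restrictions to $S$, and these are complementary. So, for a member of $\cH(\cC)\cap\cH(\cC')^\gamma$, the sign chosen on one of these $j$ cells determines the signs on the others. This leaves at most $2^{q-1-(j-1)}\le2^{2q/3}$ possibilities.
\end{proof}

\begin{theorem}\label{new}
Let $\cC$ be a $q$--clan containing $0$, and put $b(q)=2hq^{10}2^{2q/3}$.
\begin{enumerate}
\item[a)] The set $\cH(\cC)$ contains at least $2^{q-2}/(hq^{10})$ pairwise inequivalent relative hemisystems.
\item[b)] If the flocks of $\cC$ and $\cC'$ are not projectively equivalent, then fewer than $b(q)$ members of $\cH(\cC)$ are equivalent to a member of $\cH(\cC')$.
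\item[c)] If the flock of $\cC$ is not linear and $q\ge16$, then fewer than $b(q)$ members of $\cH(\cC)$ have a stabilizer in $G$ of order divisible by $q+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
$a)$ This follows from the bound on $|G|$.

$b)$ If $\Pi(\cC')^\gamma=\Pi(\cC)$, then $\gamma$ fixes the axis $L$ and the two flocks are equivalent. So Lemma \ref{overlap} applies to every $\gamma\in G$.

$c)$ We first note that more than $q/2$ forms of $\cC$ lie outside any given one--dimensional space of forms. This is clear unless the space is spanned by a nonzero $N_0\in\cC$. In that case take $N\in\cC$ outside it. The function $N/N_0$ takes each value at most twice on $\PG(1,q)$, and so takes more than $q/2$ values. If $c$ is one of them, then $N+cN_0$ has a zero, whence $cN_0\notin\cC$. The claim follows.

By Zsigmondy's theorem there is a prime $p$ modulo which $2$ has order $2h$. Then $p$ divides $q+1$, it does not divide $q-1$, and $p>2h$. It suffices to show that an element $\gamma\in G$ of order $p$ fixes at most $2^{2q/3}$ members of $\cH(\cC)$. This follows from Lemma \ref{overlap} unless $\gamma$ preserves $\Pi(\cC)$. Assume that it does, so that $\gamma$ fixes $L$.

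Since $p$ does not divide $h$, the element $\gamma$ is induced by an isometry of order $p$. This isometry fixes the linear form $U_2$, because $p$ does not divide $q-1$. It acts trivially on the anisotropic plane $L^\perp/L$, where the isometries fixing $U_2$ form a group of order two. If it also acted trivially on $\langle Y_0,Y_1\rangle$, it would act trivially on $L$ by duality, and would be unipotent. This is impossible as $p$ is odd.

Hence the eigenvalues of $\gamma$ on $\langle Y_0,Y_1\rangle$ are $\zeta$ and $\zeta^q=\zeta^{-1}$, with $\zeta$ of order $p$. On binary quadratic forms they are $\zeta^2,1,\zeta^{-2}$, so the fixed forms make up a one--dimensional space. Therefore $\gamma$ moves more than $q/2$ cells of $\Pi(\cC)$, in orbits of length $p\ge3$, and it has fewer than $2q/3$ orbits on $\Pi(\cC)$. A member of $\cH(\cC)$ fixed by $\gamma$ is determined by one sign for each orbit.
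\end{proof}

\begin{remark}
{\rm We have $b(q)<2^{q-1}$ for $q\ge256$, and $b(q)/2^{q-1}\to0$. The families of \cite{PW}, \cite{C1} and \cite{C2} admit, respectively, ${\rm P}\Omega^-(4,q)$, ${\rm PSL}(2,q)$ and a group of order $q^2(q+1)$. All three orders are divisible by $q+1$. So for $q\ge256$ every non--linear flock gives relative hemisystems outside these families, and almost all the examples it gives are of this kind. Non--linear flocks exist for all such $q$, for instance the Subiaco flocks \cite{CaP}. We make no claim of novelty for the examples in $\cQ^-(5,q)$ given by the linear flock, which may overlap with those of \cite{PW}, \cite{C2} and \cite{BLS}.}
\end{remark}

\section{Applications}\label{appl}

We now turn to the association schemes that motivated the subject, and then to the quadrics considered in \cite{CP2}.

\subsection{Primitive $Q$--polynomial association schemes}

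Let $q\ge4$ be even and let $\tau$ be the involution of $G$ fixing $\cQ(4,q)$ pointwise. If $\cR$ is a relative hemisystem of $\cQ^-(5,q)$, then $\cR^\tau=\cE\setminus\cR$ \cite[Theorem 1.1]{BL}. Distinct points $x,y$ of $\cR$ are in one of three relations: $x$ is collinear with $y$, or with $y^\tau$, or with neither. Penttila and Williford \cite{PW} proved that these relations form a primitive $Q$--polynomial association scheme, whose parameters depend only on $q$.

\begin{prop}\label{schemes}
Inequivalent relative hemisystems of $\cQ^-(5,q)$ give non--isomorphic schemes. Hence there are at least $2^{q-2}/(hq^{10})$ pairwise non--isomorphic primitive $Q$--polynomial schemes with three classes on $q^2(q^2-1)/2$ points, all with the same parameters.
\end{prop}
\begin{proof}
The three valencies are $(q^2+1)/2$ times $q-2$, $q$ and $q(q-2)$. They are distinct, so an isomorphism $\varphi:\cR\to\cR'$ of schemes preserves each relation. Setting $\varphi(x^\tau)=\varphi(x)^\tau$, we extend $\varphi$ to an automorphism of the collinearity graph on $\cE$.

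The maximal cliques of this graph are the external lines, each deprived of its point in $\cQ(4,q)$. Two disjoint maximal cliques have no edge between them if and only if their lines meet in $\cQ(4,q)$. Indeed, two disjoint lines contain $q+1$ collinear pairs, of which at most two involve a point of $\cQ(4,q)$. So $\varphi$ extends to a permutation of all points that preserves the external lines. Finally, two distinct points of $\cQ(4,q)$ are collinear exactly when no external point is collinear with both. Thus $\varphi$ is an automorphism of the quadrangle, and it is induced by an element of $G$. The count follows from Theorem \ref{new} $a)$.
\end{proof}

\subsection{Relative hemisystems of $\cQ^-(4n+1,q)$}

Let $q$ be even and let $\cQ=\cQ(4n,q)$ be a parabolic section of $\cQ^-(4n+1,q)$, with polarity $\perp$. As in \cite{CP2}, a relative hemisystem is a set of points off $\cQ$ that contains half of the points off $\cQ$ of every generator.

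Fix a generator $\Lambda$ of $\cQ$. It is also a generator of the elliptic quadric, and it has vector dimension $2n$. A line spread of the dual space of $\Lambda$ gives subspaces $E_1,\dots,E_t$ of codimension two in $\Lambda$, where $t=(q^{2n}-1)/(q^2-1)$, such that each hyperplane of $\Lambda$ contains exactly one of them. The quotient $E_j^\perp/E_j$ carries a quadric $\cQ^-(5,q)$, on which $\cQ$ induces a section $\cQ(4,q)$.

\begin{theorem}\label{rank}
For each $j$ choose a relative hemisystem $\cR_j$ of the quadric in $E_j^\perp/E_j$. Let $\cR$ be the set of points $P\notin\cQ$ of $\cQ^-(4n+1,q)$ such that, for some $j$, $P$ lies in $E_j^\perp$ and projects into $\cR_j$. Then $\cR$ is a relative hemisystem. Consequently $\cQ^-(4n+1,q)$ has at least
$$
\frac{2^{(q^{2n}-1)/(q+1)}}{2h\,q^{2n(4n+1)}}
$$
pairwise inequivalent relative hemisystems.
\end{theorem}
\begin{proof}
Let $f_j$ be the balanced function with values in $\{0,\pm1\}$ that corresponds to $\cR_j$. Pull it back to the points of the quadric in $E_j^\perp\setminus E_j$, and extend it by zero to a function $\tilde f_j$ on $\cQ^-(4n+1,q)$. If $M$ is a generator, then $M\cap E_j^\perp$ projects onto a line of the quotient quadric, and all points of this line have the same number of preimages. Hence $\tilde f_j$ sums to zero on $M$.

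The only singular points of $\Lambda^\perp$ are those of $\Lambda$. So, for a point $P\notin\cQ$ of the quadric, $P^\perp\cap\Lambda$ is a hyperplane of $\Lambda$, and $P\in E_j^\perp$ for exactly one $j$. It follows that $\sum_j\tilde f_j$ is $1$ on $\cR$, $-1$ on the other points off $\cQ$, and $0$ on $\cQ$. It sums to zero on every generator, so $\cR$ is a relative hemisystem.

Different choices of the $\cR_j$ give different sets $\cR$, and Theorem \ref{main} provides at least $2^{(q-1)t}$ choices. The stabilizer of $\cQ$ in the collineation group of the quadric has order $2h\,|{\rm Sp}(4n,q)|<2hq^{2n(4n+1)}$.
\end{proof}

\begin{remark}
{\rm Each of these relative hemisystems can be used in the constructions of \cite[Section 4]{CP2}. These produce $m$--ovoids of $\cW(4n+1,q)$ that are quasi--quadrics and, for $q=2$ and $n\ge2$, strongly regular graphs.}
\end{remark}

\end{document}
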